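\documentclass[12pt]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\def\qed{\hfill \mbox{\rule{0.5em}{0.5em}}}
\begin{document}

\begin{center}
{\Large \bf Distributional transformations, sign changes, and Taylor's formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Goldstein and Reinert on the existence and uniqueness of the $X-P$ biased distribution. For every order $m \ge 1$, this distribution has density proportional to $E[P(X)(X-t)^{m-1};X>t]$. Outside the extreme sign changes of $P$ this quantity is the mean of a non-negative variable, and between them it is a convex combination of two like quantities of order $m-1$. It is therefore non-negative, and Taylor's formula gives the characterizing equation. No auxiliary random variables, interpolation formulas, representation theorems or approximating sequences of test functions are needed.
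\end{abstract}

\section{Introduction}

For a variable $X$ with mean zero and variance $\lambda \in (0,\infty)$, Goldstein and Reinert \cite{GR97} defined the zero biased variable $X^z$ through the relation $EXF(X)=\lambda EF'(X^z)$. In \cite{GR05} they showed that zero biasing and size biasing belong to one large family of transformations. Write ${\cal C}^m$ for the functions on ${\bf R}$ that have a measurable $m^{th}$ derivative, and for a measurable `biasing' function $P$ put
$$
{\cal F}^m(P)=\{F \in {\cal C}^m: E|P(X)F(X)|<\infty\}.
$$
The $X-P$ biased distribution is the law of a variable $X^{(P)}$ satisfying
\begin{equation}
\label{char}
EP(X)F(X)=\alpha EF^{(m)}(X^{(P)})
\end{equation}
for $F \in {\cal F}^m(P)$. The main result of \cite{GR05}, Theorem 2.1 there and Theorem \ref{main} below, says that this law exists and is unique when $P$ has $m$ sign changes and satisfies orthogonality and positivity conditions.

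We know of two earlier approaches. The proof in \cite{GR05} builds $X^{(P)}$ from a reweighted copy of $X$ and $m$ independent Beta variables. It integrates these out by induction for smooth, compactly supported $F$, and then enlarges the class of test functions by a limit argument. D\"obler \cite{Dob} verifies the same construction for $F$ with Lipschitz $F^{(m-1)}$, by an induction involving Lagrange polynomials, and in doing so removes the orthogonality conditions. Both inductions amount to proving the Hermite--Genocchi formula for divided differences (see \cite{dB05}). The second approach, sketched in \cite{GR05} and also taken in \cite{Dob}, uses the Riesz representation theorem. It requires the positivity of a linear functional, which in \cite{GR05} is quoted, for a finite interval, from the theory of generalized convexity \cite{KS}.

Here we write down the density and check it. The model is the case $m=1$, where the density $\alpha^{-1}E[P(X);X>t]$ appears in Example 2.1 of \cite{GR05}; Remark 2.2(d) of \cite{Dob} notes that at this order the density gives a direct proof. For larger $m$ the obstacle is that the integrand in $E[P(X)(X-t)^{m-1};X>t]$ changes sign when $t$ lies between the first and last sign changes $r_1$ and $r_m$ of $P$. But for such $t$ we may write
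\begin{equation}
\label{convex}
x-t=\theta(x-r_1)+(1-\theta)(x-r_m), \quad \theta=\frac{r_m-t}{r_m-r_1} \in [0,1],
\end{equation}
and multiplying $P$ by $x-r_1$ or by $x-r_m$ removes one sign change. The resulting induction concerns only the sign of a number, and involves neither test functions nor calculus.

The ingredients have a history. Our density is the Peano kernel (see \cite{Davis}) of the functional $F \mapsto \alpha^{-1}EP(X)F(X)$. Its non-negativity is a form of the sign change criterion of Karlin and Novikoff \cite{KN}, which we prove rather than quote. The passage from $P(x)$ to $(x-r_m)P(x)$ occurs in \cite{Dob}. The splitting (\ref{convex}) is borrowed from the B-spline recurrence of de Boor \cite{dB72} and Cox \cite{Cox}, whose origins in work of Popoviciu and Chakalov are traced in \cite{dBP}; there it is applied to a divided difference. Our contribution is to apply it directly to a general biasing function, and to observe that the inequality which starts the induction also justifies Fubini's theorem with no growth condition on $F^{(m)}$.

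Section \ref{general} contains the theorem and its proof, and Section \ref{poly} specializes the density to orthogonal polynomials.

\section{Transformations with General Biasing Functions}
\label{general}

As in \cite{GR05}, $P$ has exactly $m$ sign changes if ${\bf R}$ splits into $m+1$ intervals with non-empty interior on which $P$ is alternately non-negative and non-positive, and on none of which it vanishes identically. We denote the boundary points by $r_1<\cdots<r_m$. An integral or expectation is called {\em defined} if the positive or the negative part of the integrand is integrable. We write $u^\pm=\max(\pm u,0)$ and take $0^0=1$.

Since members of ${\cal C}^m$ need not have a continuous $m^{th}$ derivative, we recall the fundamental theorem of calculus in the following form. If $H$ is continuous on $[a,b]$ and differentiable off a countable set, then
\begin{equation}
\label{ftc}
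H(b)-H(a)=\int_a^b H'(t)dt \quad \mbox{whenever the integral is defined.}
\end{equation}
(See Chapter 9 of \cite{Gordon}: the equality holds for the Henstock integral, which agrees with Lebesgue's on non-negative functions.) The choice $H(t)=\sum_{j<m}F^{(j)}(t)(x-t)^j/j!$ gives Taylor's formula with integral remainder for every $F \in {\cal C}^m$, whenever the remainder is defined.

\begin{theorem}
\label{main}
Fix an integer $m \ge 0$ and a random variable $X$. Suppose that the measurable function $P$ has exactly $m$ sign changes and is non-negative on the last of its intervals, and that for some $\alpha>0$
\begin{equation}
\label{orth}
EX^kP(X)=m!\,\alpha\,\delta_{k,m}, \quad k=0,\ldots,m.
\end{equation}
Then there is exactly one distribution for $X^{(P)}$ such that (\ref{char}) holds for every $F \in {\cal F}^m(P)$ for which its right hand side is defined. When $m \ge 1$ this distribution has density
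\begin{equation}
\label{density}
p(t)=\frac{E[P(X)(X-t)^{m-1};X>t]}{\alpha\,(m-1)!}.
\end{equation}
\end{theorem}

The requirement that the right side of (\ref{char}) have a meaning is tacit in \cite{GR05}, and Example \ref{undefined} shows that it cannot be omitted. The finiteness of that side is part of the conclusion.

\bigskip
\noindent {\bf Proof of Theorem \ref{main}.}
Any continuous $f$ with compact support is the $m^{th}$ derivative of a function $F$ with $F(x)=O(1+|x|^m)$, and $F \in {\cal F}^m(P)$ by (\ref{orth}). So (\ref{char}) determines $Ef(X^{(P)})$, which gives uniqueness.

For existence when $m=0$, take the law with density $P/\alpha$ with respect to that of $X$. From now on let $m \ge 1$. The hypotheses give
\begin{equation}
\label{hyp}
P(x)\prod_{i=1}^m(x-r_i) \ge 0 \ \mbox{ for all $x$}, \qquad EX^kP(X)=0 \ \mbox{ for $0 \le k<m$}.
\end{equation}
Let $J=[r_1,r_m)$, which is empty when $m=1$, and set
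\begin{eqnarray*}
g(t) \ = \ g_m(P,t)&=&E[P(X)(X-t)^{m-1};X>t],\\
K(x,t)&=&(x-t)^{m-1}\{{\bf 1}(x>t)-{\bf 1}(r_1>t)\}.
\end{eqnarray*}
From (\ref{hyp}) alone we have
\begin{equation}
\label{kernel}
EP(X)K(X,t)=g(t) \ \mbox{ for all $t$}, \qquad P(x)K(x,t) \ge 0 \ \mbox{ for $t \notin J$}.
\end{equation}
The equality holds because $EP(X)(X-t)^{m-1}=0$. For the inequality, if $t \ge r_m$ then $K(x,t)$ vanishes unless $x>t$, where both factors are non-negative. If $t<r_1$ it vanishes unless $x \le t$, where each factor is zero or has the sign $(-1)^m$.

\medskip
{\em Positivity.} We show by induction on $m$ that (\ref{hyp}) implies $g_m(P,t) \ge 0$. For $t \notin J$ this follows from (\ref{kernel}), which settles the case $m=1$. For $t \in J$, apply (\ref{convex}) to one factor $X-t$ to get
$$
g_m(P,t)=\theta\, g_{m-1}(P_1,t)+(1-\theta)\,g_{m-1}(P_m,t), \quad P_i(x)=(x-r_i)P(x).
$$
Each $P_i$ satisfies (\ref{hyp}) at order $m-1$, with the points $r_j$, $j \ne i$. Hence both terms are non-negative.

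\medskip
{\em The characterizing equation.} Let $F \in {\cal F}^m(P)$ and $f=F^{(m)}$, and suppose $\int f^-g<\infty$. We claim that
\begin{equation}
\label{claim}
(m-1)!\,EP(X)F(X)=\int f(t)g(t)dt.
\end{equation}
Assume for now that $f$ is integrable on the bounded interval $J$. The constant $C=E|P(X)|(|X|+|r_1|+|r_m|)^{m-1}$ is finite, and by (\ref{kernel}),
\begin{equation}
\label{fubini}
\int E\left(P(X)K(X,t)f(t)\right)^-dt \le \int f^-g+C\int_J|f|<\infty.
\end{equation}
Let $T$ be the Taylor polynomial of $F$ of order $m-1$ at $r_1$. Taylor's formula gives
$$
(m-1)!\,P(X)\left(F(X)-T(X)\right)=\int P(X)K(X,t)f(t)dt,
$$
the integral being almost surely defined by (\ref{fubini}). Now take expectations. On the left $EP(X)T(X)=0$, and on the right (\ref{fubini}) permits the interchange of expectation and integral. By (\ref{kernel}) the result is (\ref{claim}).

Taking $F(x)=x^m$ in (\ref{claim}) yields $\int g=\alpha(m-1)!$, so (\ref{density}) is a probability density. If $X^{(P)}$ has this density, then (\ref{char}) is (\ref{claim}) applied to $F$ or to $-F$.

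\medskip
{\em Derivatives not integrable on $J$.} The proofs in \cite{GR05} and \cite{Dob} take $F^{(m)}$ to be locally integrable, so all their test functions are now covered. For completeness we prove (\ref{claim}) when $\int_J|f|=\infty$, in which case $m \ge 2$. Take a smooth, compactly supported $\chi$ with values in $[0,1]$ and equal to $1$ near $[r_1,r_m]$. The $m^{th}$ derivatives of $\chi F$ and $(1-\chi)F$ differ from $\chi f$ and $(1-\chi)f$ by continuous functions of compact support, so both satisfy the hypotheses of the claim. The case already treated applies to $(1-\chi)F$, so we may assume that $F$ has compact support.

Then $h=F^{(m-1)}$ is continuous with compact support, and $(m-2)!F(x)=\int_{-\infty}^x(x-t)^{m-2}h(t)dt$. By dominated convergence $g$ is continuous, with $g'(t)=-(m-1)g_{m-1}(P,t)$ off the countably many atoms of $X$. Fubini's theorem, followed by (\ref{ftc}) for $H=hg$, gives
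$$
(m-1)!\,EP(X)F(X)=-\int hg'=\int fg,
$$
as required. $\qed$

\bigskip
The argument also yields Theorem 2.1 of \cite{Dob}, which dispenses with orthogonality. For $m \ge 1$ let $Q(x)=\prod_i(x-r_i)$, and assume only that $QP \ge 0$, that $E|X^kP(X)|<\infty$ for $0 \le k \le m$, and that $\alpha=EQ(X)P(X)/m!>0$. Let $L_F$ be the polynomial of degree less than $m$ that agrees with $F$ at $r_1,\ldots,r_m$, and let $\mu_X$ be the law of $X$. Then $EP(X)(F-L_F)(X)=\int Fd\nu$ for a signed measure $\nu$ which differs from $Pd\mu_X$ only by atoms at the $r_i$. Thus $Qd\nu \ge 0$ and $\int x^kd\nu=m!\,\alpha\,\delta_{k,m}$ for $0 \le k \le m$. These are the only properties of $Pd\mu_X$ used above, and Taylor's formula remains valid when $F^{(m-1)}$ is Lipschitz. Hence there is a unique law for which $EP(X)(F-L_F)(X)=\alpha EF^{(m)}(X^{(P)})$ for all such $F$.

\begin{example}
\label{undefined}
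Let $X$ have the standard normal density $\phi$ and let $P(x)=x$, so that $m=\alpha=1$ and $p(t)=E[X;X>t]=\phi(t)$. The function $F(x)=\sin(e^{x^2})$ is smooth and bounded, and so lies in ${\cal F}^1(P)$. The substitution $u=e^{x^2}$ gives
$$
\int_0^\infty \left(F'(x)\right)^\pm\phi(x)dx=\frac{1}{\sqrt{2\pi}}\int_1^\infty\frac{(\cos u)^\pm}{\sqrt{u}}du=\infty
$$
for both signs. So membership in ${\cal F}^m(P)$ does not by itself make the right side of (\ref{char}) defined, even for zero biasing.
\end{example}

\section{Transformations with Polynomial Biasing Functions}
\label{poly}

The results of \cite{GR05} on independent sums and on iterated biasing use the existence theorem through Corollary 3.1 of that paper. We recover that corollary, together with a density.

\begin{corollary}
\label{cor}
Let $m \ge 1$ and $EZ^{2m}<\infty$. Let $P$ be a monic polynomial of degree $m$ with $EZ^kP(Z)=0$ for $0 \le k<m$ and $E[P(Z)^2]>0$. If $X$ and $Z$ share their first $2m$ moments, then the $X-P$ biased distribution exists, with $\alpha=E[P(Z)^2]/m!$ and density
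$$
p(t)=\frac{m\,E[P(X)(X-t)^{m-1};X>t]}{E[P(Z)^2]}.
$$
\end{corollary}

\noindent {\bf Proof.} Let $Q(x)$ be the product of $x-r$ over the distinct real roots $r$ of $P$ of odd multiplicity, so that $QP \ge 0$. If $Q$ had degree less than $m$, then $EQ(Z)P(Z)=0$ would force $P(Z)=0$ almost surely. So $P$ has $m$ sign changes, and being monic it is positive after the last one. For $k \le m$ we have $EX^kP(X)=EZ^kP(Z)=\delta_{k,m}E[P(Z)^2]$, and Theorem \ref{main} applies. $\qed$

\bigskip
For instance, let $X=Z$ be standard normal and let $P=(-1)^m\phi^{(m)}/\phi$ be the Hermite polynomial of degree $m$, for which $\alpha=1$. Integration by parts gives
$$
p(t)=\frac{(-1)^m}{(m-1)!}\int_t^\infty(x-t)^{m-1}\phi^{(m)}(x)dx=\phi(t),
$$
in agreement with the fixed point property in Section 4.1 of \cite{GR05}.

\begin{thebibliography}{99}

\bibitem{dB72} de Boor, C. (1972). On calculating with B-splines. {\em J. Approx. Theory} {\bf 6}, 50--62.

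\bibitem{dB05} de Boor, C. (2005). Divided differences. {\em Surv. Approx. Theory} {\bf 1}, 46--69.

\bibitem{dBP} de Boor, C. and Pinkus, A. (2003). The B-spline recurrence relations of Chakalov and of Popoviciu. {\em J. Approx. Theory} {\bf 124}, 115--123.

\bibitem{Cox} Cox, M. G. (1972). The numerical evaluation of B-splines. {\em J. Inst. Math. Appl.} {\bf 10}, 134--149.

\bibitem{Davis} Davis, P. J. (1963). {\em Interpolation and Approximation.} Blaisdell, New York.

\bibitem{Dob} D\"obler, C. (2017). Distributional transformations without orthogonality relations. {\em J. Theoret. Probab.} {\bf 30}, 85--116. Numbering as in arXiv:1312.6093.

\bibitem{GR97} Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. {\em Ann. Appl. Probab.} {\bf 7}, 935--952.

\bibitem{GR05} Goldstein, L. and Reinert, G. (2005). Distributional transformations, orthogonal polynomials, and Stein characterizations. {\em J. Theoret. Probab.} {\bf 18}, 237--260. Numbering as in arXiv:math/0510240.

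\bibitem{Gordon} Gordon, R. A. (1994). {\em The Integrals of Lebesgue, Denjoy, Perron, and Henstock.} American Mathematical Society, Providence.

\bibitem{KN} Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. {\em Pacific J. Math.} {\bf 13}, 1251--1279.

\bibitem{KS} Karlin, S. and Studden, W. J. (1966). {\em Tchebycheff Systems: With Applications in Analysis and Statistics.} Interscience, New York.

\end{thebibliography}

\end{document}
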